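\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\calE}{\mathcal E}
\newcommand{\calM}{\mathcal M}
\newcommand{\calS}{\mathcal S}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{The Most Symmetric Riemann Surfaces of a Typical Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest number $N(g)$ of automorphisms of a compact Riemann surface of genus $g \ge 2$ lies between $8(g+1)$ and $84(g-1)$. Both bounds are attained infinitely often, and Larsen determined how often the upper one is attained. Here we prove that the genera with $N(g)=8(g+1)$ have a natural density, which lies between $0.12$ and $0.3$. More generally, $N(g)-8g$ has a limiting distribution on the even genera. For a typical odd genus, we show that $N(g)-8g$ is comparable to the largest divisor of $g-1$ that is a sum of two squares, and that all of the surfaces with $N(g)$ automorphisms are chiral.
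\end{abstract}

\section{Introduction}

An \emph{automorphism} of a compact Riemann surface is a conformal bijection from the surface to itself. A surface of genus $g \ge 2$ has finitely many automorphisms, and we write $N(g)$ for the largest number that occurs in genus $g$. A surface is \emph{chiral} if it has no anticonformal bijection to itself, that is, if it is not isomorphic to its mirror image.

The study of $N(g)$ began with the bound $N(g) \le 84(g-1)$ of Hurwitz \cite{Hurwitz}, which is attained infinitely often \cite{Macbeath}. In the other direction, Accola \cite{Accola} and Maclachlan \cite{Maclachlan} proved that
\begin{equation}\label{eq:AM}
N(g) \ge 8(g+1) \ \text{ for all } g \ge 2, \qquad N(g) \ge 8(g+3) \ \text{ if } 3 \mid g,
\end{equation}
and that $N(g)=8(g+1)$ for infinitely many $g$. Belolipetsky and Jones \cite{BJ} later classified the large groups of automorphisms when $g-1$ is a large prime, which determines $N(g)$ for those genera. To our knowledge, all of the previous exact determinations of $N(g)$ together cover a set of genera of density zero.

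How large is $N(g)$ for a typical $g$? Larsen \cite{Larsen} showed that the Hurwitz bound is attained about as often as $g$ is a cube: the sum of $g^{-\sigma}$ over these genera has abscissa of convergence $1/3$. Farb \cite{Farb} asked for the corresponding frequency of the genera with $N(g)=8(g+1)$. The results for prime $g-1$ supply at least a constant times $X/\log X$ such genera up to $X$. This shows that the abscissa is $1$, but it leaves open whether these genera are rare or common. In this work we show that they are common, and that the answer to our question depends on the parity of $g$.

\begin{theorem}\label{t:even}
For each integer $c \ge 1$, the set of genera with $N(g)=8(g+c)$ has a natural density $\delta_c$, and its odd members have density zero. Furthermore:
\begin{enumerate}
\item $\sum_{c} \delta_c = 1/2$, and infinitely many $\delta_c$ are positive.
\item $0.12 < \delta_1 < 0.3$ and $\delta_3 > 0.12$.
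\end{enumerate}
\end{theorem}

In particular, the sum of $g^{-\sigma}$ over the genera with $N(g)=8(g+1)$ is asymptotic to $\delta_1/(\sigma-1)$ as $\sigma$ decreases to $1$. To describe the odd genera, let $s(n)$ be the largest divisor of $n$ that is a sum of two squares.

\begin{theorem}\label{t:odd}
Every odd $g \ge 3$ satisfies $N(g) \ge 8(g-1)+8s(g-1)$. Furthermore:
\begin{enumerate}
\item The odd $g$ with $N(g) > 8(g-1)+8B\,s(g-1)$ have upper density $O(B^{-1/3})$.
\item The odd $g$ with $N(g) = 8(g-1)+8s(g-1)$ have positive lower density.
\item For almost all odd $g$, every surface of genus $g$ with $N(g)$ automorphisms is chiral.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:typical}
For every $\varepsilon>0$, almost all $g$ satisfy $N(g)<(8+\varepsilon)g$, and the mean value of $N(g)/g$ is $8$. For $0<\alpha<1$, the proportion of the odd $g \le X$ with $N(g)-8(g-1) \le g^{\alpha}$ tends to $\frac{2}{\pi}\arcsin\sqrt{\alpha}$.
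\end{corollary}

Our strategy is modeled on the one used by Cunningham and Pellicer \cite{CP} for tight chiral polytopes. When the valency is large compared with the number of vertices, a power of the rotation about a vertex fixes every vertex and generates a normal subgroup. Taking quotients leads to \emph{atomic} objects, and the objects of interest are then studied as their covers. Related arguments for surfaces appear in \cite{Accola, CK, CST, Maclachlan}; in particular, Conder and Kulkarni \cite{CK} studied families of groups whose orders are linear in the genus. We also use the affine quotient that comes from a prime dividing the order of a group exactly once, in the spirit of \cite{BJ, CVY}. The main additional ingredients are estimates that control all of the families simultaneously (Propositions~\ref{p:even-tail} and~\ref{p:odd-tail}) and a parity obstruction (Lemma~\ref{l:parity}).

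\section{Background}

We start by fixing notation and stating the known results that we need. All groups are finite unless we say otherwise, and we write $n=g-1$ throughout.

\subsection{Group actions on surfaces}

See \cite{Breuer} for the following facts. Suppose that $G$ is a group of automorphisms of a surface $\calS$ of genus $g \ge 2$, that $\calS/G$ has genus $h$, and that the branch points have orders $m_1,\ldots,m_r$. The Riemann--Hurwitz formula says that
\begin{equation}\label{eq:RH}
2n = \mu\,|G|, \qquad \text{where } \mu = 2h-2+\sum_{i=1}^r \Bigl(1-\frac1{m_i}\Bigr).
\end{equation}
When $h=0$ we call $(m_1,\ldots,m_r)$ the \emph{signature}. In this case $G$ is generated by elements $\gamma_1,\ldots,\gamma_r$ with product $1$, where $\gamma_i$ has order $m_i$ and generates the stabilizer of a point over the $i$th branch point. Conversely, if a group has generators of orders $m_1,\ldots,m_r$ with product $1$, and if $\mu>0$, then it acts faithfully on a surface whose genus is given by (\ref{eq:RH}).

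We say that an action is \emph{large} if $|G|>8n$. By (\ref{eq:AM}), every action of order $N(g)$ is large.

\begin{lemma}\label{l:signatures}
A large action has $h=0$. Its signature is $(2,3,k)$, $(2,4,k)$, $(2,2,2,3)$, or a triple whose entries are at most $19$.
\end{lemma}

\begin{proof}
We have $0<\mu<1/4$. If $h \ge 1$ or $r \ge 5$ then $\mu \ge 1/2$, and if $h=0$ and $r=4$ then only $(2,2,2,3)$ is possible. Consider a triple with $m_1 \le m_2 \le m_3$. Since $\mu>0$, it does not start with $(2,2)$. If it does not start with $(2,3)$ or $(2,4)$, then $1/m_1+1/m_2 \le 7/10$, and so $1/m_3>1/20$.
\end{proof}

\subsection{Quadrangulations}

By a \emph{quadrangulation} we mean a triple $(G,x,y)$, where $x$ and $y$ generate the group $G$ and have orders $2$ and $4$. We always write
\[ z=xy, \qquad k=|\langle z\rangle|, \qquad v=|G:\langle z\rangle|. \]
The triple describes an orientable rotary map of type $\{4,k\}$ whose vertices are the cosets of $\langle z \rangle$. Accordingly, we call $k$ the \emph{valency} and $v$ the \emph{number of vertices}. The quadrangulations with $k \ge 5$ give precisely the actions with signature $(2,4,k)$, and whenever we mention the genus of a quadrangulation we assume that $k \ge 5$. Equation~(\ref{eq:RH}) becomes
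\begin{equation}\label{eq:quad}
8n=v(k-4), \qquad |G|=8n+4v.
\end{equation}
Thus, in a given genus, a larger group is the same thing as a larger number of vertices.

A quadrangulation is \emph{bipartite} if there is a homomorphism $\psi: G \to \{\pm1\}$ with $\psi(x)=\psi(y)=-1$. Then $\psi(z)=1$, and so $v$ is even. It is \emph{extremal} if $|G|=N(g)$.

\subsection{Finite groups}

We write $G'$ for the derived subgroup, $\Phi(G)$ for the Frattini subgroup, $O_p(G)$ for the largest normal $p$-subgroup, and $O_{p'}(G)$ for the largest normal subgroup of order prime to $p$. Besides the theorems of Sylow and Schur--Zassenhaus, we use the following results.

\begin{proposition}\label{p:groups}
\begin{enumerate}
\item A group with a cyclic Sylow $2$-subgroup has a normal $2$-complement and is solvable.
\item If $G$ is $p$-solvable, $O_{p'}(G)=1$ and $Q=O_p(G)$, then $G/Q$ acts faithfully by conjugation on $Q/\Phi(Q)$.
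\item A nonabelian simple group of order not divisible by $8$ is isomorphic to $\PSL(2,q)$ for some prime power $q=r^f \ge 5$ with $q \equiv \pm 3 \pmod 8$. Its order is $q(q^2-1)/2$, and the order of each of its elements divides $r$, $(q-1)/2$ or $(q+1)/2$.
\item The number of nonabelian simple groups of order at most $Y$ is $O(Y^{1/2}\log Y)$.
\end{enumerate}
\end{proposition}

Part (a) combines Burnside's transfer theorem with the odd order theorem \cite{FT}. Part (b) is due to Hall and Higman (see \cite[Section 6.3]{Gorenstein}), and the classification in part (c) is due to Gorenstein and Walter \cite{GW}. Part (d) is a weak consequence of the classification of finite simple groups, since a simple group of Lie type with rank $\ell$ and field parameter $q$ has order at least $\max(q^2,2^{\ell})$.

\subsection{Densities}

All densities are natural densities in the set of positive integers, so that the even numbers have density $1/2$. \emph{Almost all} means all outside a set of density zero. The constants implied by $O$ and $\ll$ are absolute, and $\tau(m)$ is the number of divisors of $m$.

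Call a set \emph{nearly periodic} if, for every $\varepsilon>0$, it differs from some periodic set in a set of upper density less than $\varepsilon$. A nearly periodic set has a density. Finite unions, intersections and complements of nearly periodic sets are nearly periodic, and so is any set that differs from nearly periodic sets in sets of arbitrarily small upper density.

If the reciprocals of a set of primes have a divergent sum, then almost every integer is divisible exactly once by one of those primes. This follows from the Chinese remainder theorem, and by Dirichlet's theorem it applies to the primes beyond any given bound in a reduced residue class. Using the classes $1$ and $3$ modulo $4$, we see that for each fixed $A$,
\begin{equation}\label{eq:s}
A < s(n) < n/A \quad \text{for almost all } n.
\end{equation}

Let $U$ be the set of positive integers all of whose prime factors are $1$ modulo $4$, and let $t(m)$ be the largest divisor of $m$ that lies in $U$. The function $t$ is completely multiplicative, and $t(m)$ divides $s(m)$. We need three classical estimates: Brun's sieve \cite[Theorem 2.2]{HR}, Mertens' theorem, and a theorem of Landau \cite{Landau}.

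\begin{proposition}\label{p:numbers}
\begin{enumerate}
\item Choose one residue class modulo each prime in a set $P$. The number of positive integers up to $Y$ that avoid all of these classes is $\ll Y\prod_{p \in P,\, p \le Y}(1-1/p)$.
\item For $Y \ge 1$, the product of $1-1/p$ over all primes $p \le Y$ has order of magnitude $(\log 2Y)^{-1}$. The product over those with $p \equiv 1 \pmod 4$ has order of magnitude $(\log 2Y)^{-1/2}$.
\item There are constants $c_1,c_2>0$ such that the number of elements of $U$ up to $Y$ is asymptotic to $c_1Y/\sqrt{\log Y}$, and the number of even $m \le Y$ with $t(m)=1$ is asymptotic to $c_2Y/\sqrt{\log Y}$.
\end{enumerate}
\end{proposition}

\section{Atomic quadrangulations and their covers}

Our first goal is to understand the genera of the bipartite quadrangulations with a fixed number of vertices. After that, we build two families with many vertices.

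\subsection{Reduction to atomic quadrangulations}

We say that a bipartite quadrangulation is \emph{atomic} if no prime factor of $k$ exceeds $v$. We will see that every bipartite quadrangulation covers an atomic one with the same number of vertices. The following lemma lets us go in the other direction.

\begin{lemma}\label{l:lift}
Let $(G,x,y)$ be a bipartite quadrangulation with $v$ vertices and valency $k$, and let $j$ be coprime to $|G|$. Then there is a bipartite quadrangulation with $v$ vertices and valency $kj$.
\end{lemma}

\begin{proof}
Form $\langle a\rangle \rtimes G$, where $a$ has order $j$ and $\gamma \in G$ sends $a$ to $a^{\psi(\gamma)}$. Then $ax$ has order $2$, and $(ax)y=az$. Since $a$ and $z$ commute and have coprime orders, $az$ has order $kj$ and $a \in \langle az\rangle$. So $ax$ and $y$ generate the whole group, which has order $vkj$. We extend $\psi$ by setting $\psi(a)=1$.
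\end{proof}

\begin{proposition}\label{p:atomic}
Fix an even number $v$, and write $k=k_0j$, where the prime factors of $k_0$ are at most $v$ and those of $j$ exceed $v$. There is a bipartite quadrangulation with $v$ vertices and valency $k$ if and only if there is an atomic one with $v$ vertices and valency $k_0$.
\end{proposition}

\begin{proof}
Suppose that $(G,x,y)$ has valency $k$. The kernel $K$ of the action of $G$ on the $v$ vertices is contained in $\langle z\rangle$, and $|G/K|$ divides $v!$. So $K$ contains the subgroup $\langle z^{k_0}\rangle$ of order $j$, and since $K$ is cyclic, this subgroup is normal in $G$. As $j$ is odd, the images of $x$ and $y$ in $G/\langle z^{k_0}\rangle$ still have orders $2$ and $4$, and $\psi$ descends to the quotient. This gives the atomic quadrangulation. The converse is Lemma~\ref{l:lift}.
\end{proof}

\begin{corollary}\label{c:periodic}
For each even $v$, the set $A_v$ of genera of bipartite quadrangulations with $v$ vertices is nearly periodic.
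\end{corollary}

\begin{proof}
By Proposition~\ref{p:atomic} and (\ref{eq:quad}), the set $A_v$ is the union of the sets
\[ \{\, 1+v(k_0j-4)/8 \ : \ \gcd(j,v!)=1, \ k_0j \ge 5 \,\}, \]
where $k_0$ runs over the valencies of the atomic quadrangulations with $v$ vertices. Each of these sets is eventually periodic. By the Hurwitz bound, it has at most $84X/k_0$ elements up to $X$. The sum of $1/k_0$ converges, since the numbers $k_0$ have no prime factor greater than $v$. Hence finite subunions approximate $A_v$ as closely as we like.
\end{proof}

\subsection{Two families with many vertices}

\begin{proposition}\label{p:even-family}
Let $p$ be an odd prime, let $j$ be coprime to $2p$, and let $g=1+p(pj-2)$. Then $g$ is even and $N(g) \ge 8(g+2p-1)$.
\end{proposition}

\begin{proof}
Consider the affine maps $x(a,b)=(1-a,b)$ and $y(a,b)=(-b,a)$ of $\F_p^2$. Then $z(a,b)=(1+b,a)$, so $z^2$ is the translation by $(1,1)$ and $z$ has order $2p$. The group $\langle x,y\rangle$ also contains the translation by $(-1,1)$, and hence all translations. Its linear parts are the eight signed permutation matrices. So it has order $8p^2$, and $v=4p$. The product of the nonzero entries of the linear part defines $\psi$. Now apply Lemma~\ref{l:lift} and (\ref{eq:quad}).
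\end{proof}

The second family consists of branched covers of the torus maps $\{4,4\}_{(b,c)}$ of \cite{CM}. Generalizations of these maps go back at least to Garbe \cite{Garbe}, and we claim no novelty for their existence. We obtain the ones we need by mixing, as in \cite[Section 2.3]{CP}.

\begin{proposition}\label{p:odd-family}
If $g \ge 3$ is odd, then $N(g) \ge 8n+8s(n)$.
\end{proposition}

\begin{proof}
Since $n$ is even, so is $s=s(n)$. Therefore $2s=|\beta|^2$ for some Gaussian integer $\beta$ that is divisible by $2$. Let
\[ T_\beta = (\Z[i]/(\beta)) \rtimes \langle i \rangle, \qquad x=(1,-1), \qquad y=(0,i), \]
where $\langle i\rangle$ has order $4$ and acts by multiplication. Then $x$, $y$ and $xy$ have orders $2$, $4$ and $4$. Since $xy^2=(1,1)$, the elements $x$ and $y$ generate $T_\beta$, which has order $8s$. Let $j=1+n/s$, and let $D=\langle x,y \mid x^2,y^2,(xy)^{4j}\rangle$ be the dihedral group of order $8j$.

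Write $T_\beta=\Delta/N_1$ and $D=\Delta/N_2$, where $\Delta$ is the infinite group $\langle x,y \mid x^2,y^4\rangle$. The group $\Delta/N_1N_2$ is a quotient of $D_0=\langle x,y \mid x^2,y^2,(xy)^4\rangle$, which has order $8$. On the other hand, both $D$ and $T_\beta$ map onto $D_0$. Indeed, $T_\beta$ maps onto $T_2$, in which $y^2$ is central, and $T_2/\langle y^2\rangle$ has order $8$. So $|\Delta/N_1N_2|=8$, and the mix $G=\Delta/(N_1 \cap N_2)$ has order $8s\cdot 8j/8=8sj$.

In $G$, the elements $x$, $y$ and $xy$ have orders $2$, $4$ and $4j \ge 8$. Thus $v=2s$ and $v(k-4)=8s(j-1)=8n$. The result follows from (\ref{eq:quad}).
\end{proof}

\section{Large actions in almost all genera}

Corollary~\ref{c:periodic} deals with one value of $v$ at a time. In order to handle all large actions together, we now split the order of a group into a part that ranges over a sparse set and a part whose prime factors we understand.

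A prime $p \ge 5$ is \emph{isolated} in $G$ if it divides $|G|$ exactly once and does not divide the order of any nonabelian composition factor. Let $M(G)$ be $|G|$ divided by the product of the isolated primes, and let $\calM$ be the set of all values of $M(G)$.

\begin{lemma}\label{l:sparse}
For $B \ge 1$,
\[ \sum_{M \in \calM,\ M>B} \frac{\tau(M)\log M}{M} \ll B^{-1/3}. \]
\end{lemma}

\begin{proof}
Since $\tau(M)\log M \ll M^{1/15}$, it suffices to show that $\sum_{M \in \calM}M^{-3/5}$ converges. Write $M(G)=Sab$, where $S$ is the product of the orders of the nonabelian composition factors, every prime factor of $a$ divides $6S$, and $b$ is coprime to $6S$. No prime factor of $b$ is isolated, so each one divides $b$ at least twice. The sum of $b^{-3/5}$ over all such numbers converges. For fixed $S$, the sum of $a^{-3/5}$ is at most $\prod_{p \mid 6S}(1-p^{-3/5})^{-1} \ll S^{1/20}$. Finally,
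\[ \sum_S S^{-11/20} \le \prod_T \bigl(1-|T|^{-11/20}\bigr)^{-1}, \]
where $T$ runs over the nonabelian simple groups. The product converges by Proposition~\ref{p:groups}(d).
\end{proof}

\begin{lemma}\label{l:affine}
If $p$ is isolated in $G$, then $G/O_{p'}(G)$ is isomorphic to a group of affine maps of $\F_p$ that contains all translations.
\end{lemma}

\begin{proof}
The quotient is $p$-solvable and has no nontrivial normal $p'$-subgroup, so it has a normal subgroup of order $p$. That subgroup has a complement by the Schur--Zassenhaus theorem, and the complement acts faithfully by Proposition~\ref{p:groups}(b).
\end{proof}

We call this the \emph{affine quotient at $p$}. Note that an affine map of $\F_p$ is either a nontrivial translation or has the same order as its linear part. Also, an element of $G$ has order divisible by $p$ if and only if its image is a nontrivial translation.

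\begin{lemma}\label{l:types}
Let $(G,x,y)$ be a quadrangulation, and let $p$ be isolated in $G$. Then one of the following holds.
\begin{enumerate}
\item The linear part of $y$ at $p$ is $-1$, the quadrangulation is bipartite, and $p \mid k$.
\item The linear part of $y$ at $p$ has order $4$. In this case $p \equiv 1 \pmod 4$, $p \mid v$, $4 \mid k$, and $y^2 \notin G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Neither $x$ nor $y$ has trivial image, since the affine quotient is not a $2$-group. So the linear part of $x$ is $-1$, and that of $y$ is $-1$ or has order $4$. In the first case, the linear part defines $\psi$, and the image of $z$ is a translation. It is nontrivial, since otherwise the quotient would have order $2$. In the second case, the image of $z$ has order $4$, so $4 \mid k$ and $p \nmid k$. The linear part is then a homomorphism to an abelian group that does not kill $y^2$.
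\end{proof}

We call $p$ \emph{dihedral} in case (a) and \emph{toroidal} in case (b). If $j$ is the product of the dihedral primes and $u$ is the product of the toroidal primes, then there are integers $k_0$ and $v_0$ such that
\begin{equation}\label{eq:factor}
k=k_0j, \qquad v=v_0u, \qquad M(G)=k_0v_0, \qquad u \in U.
\end{equation}
By (\ref{eq:quad}), the numbers $M(G)$, $k_0$, $j$ and $u$ determine the genus, and $u$ divides $n$.

\begin{proposition}\label{p:bipartite}
There is a set $\calE$ of density zero such that, if $g \notin \calE$, then every large action in genus $g$ has signature $(2,4,k)$ and gives a bipartite quadrangulation.
\end{proposition}

\begin{proof}
Consider a large action of $G$ that is not of this kind, and let $M=M(G)$. We claim that no isolated prime $p$ is congruent to $-1$ modulo $19!$, and that $k \mid M$ if the signature is $(2,3,k)$ or $(2,4,k)$.

For the signature $(2,4,k)$, every isolated prime is toroidal by Lemma~\ref{l:types}, and the claim follows. For $(2,3,k)$, the first two generators have nontrivial images in the affine quotient at $p$, so the image of their product has a linear part of order $6$. Thus $p \equiv 1 \pmod 6$ and $p \nmid k$, as required.

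For the other signatures in Lemma~\ref{l:signatures}, suppose that $p \equiv -1 \pmod{19!}$. Then $p \nmid m_i$ and $\gcd(m_i,p-1) \le 2$, so each $\gamma_i$ maps to the identity or to an involution with linear part $-1$. The number of involutions is even, because the product of the $\gamma_i$ is $1$. It is at most three, because at most three of the $m_i$ are even. So there are none, or there are two and they are equal. In either case the affine quotient has order at most $2$. This contradiction proves the claim.

Let $R(Y)$ count the positive integers up to $Y$ with no prime factor congruent to $-1$ modulo $19!$. Then $R(Y) \le Y$ and $R(Y)=o(Y)$. For a given $M$ there are $O(\tau(M))$ possible signatures, and if $g \le X$ there are at most $R(84X/M)$ possible values of $|G|$. These data determine $g$. So the proportion of the genera up to $X$ that occur is
\[ \ll \sum_{M \in \calM} \tau(M)\,\frac{R(84X/M)}{X}, \]
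which tends to zero by Lemma~\ref{l:sparse} and dominated convergence.
\end{proof}

\section{Surfaces of even genus}

In this section we prove Theorem~\ref{t:even}. We first show that toroidal primes cannot occur in a bipartite quadrangulation of even genus, so that $v$ is usually small. Then we take a closer look at the case where $n$ is squarefree, which leads to the numerical bounds.

\subsection{The structure of bipartite quadrangulations of even genus}

\begin{lemma}\label{l:parity}
If $(G,x,y)$ is a bipartite quadrangulation of even genus, then $y^2 \in G'$. In particular, it has no toroidal primes.
\end{lemma}

\begin{proof}
Suppose that $y$ has order $4$ modulo $G'$. Since $\psi(x)=-1$ and $\psi(y^2)=1$, we have $G/G' = \langle x\rangle \times \langle y \rangle \cong C_2 \times C_4$. So $z$ has order $4$ modulo $G'$, and $\langle z^4\rangle$ is a subgroup of $G'$ of order $k/4$ and index $v/2$. Now,
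\[ n=\frac v2\Bigl(\frac k4-1\Bigr) \]
is odd, so $v/2$ is odd and $k/4$ is even. Thus $G'$ has a nontrivial cyclic Sylow $2$-subgroup. By Proposition~\ref{p:groups}(a), it has a unique subgroup $H$ of index $2$, which is therefore normal in $G$. We have $z^4 \notin H$, since $\langle z^4\rangle$ has odd index in $G'$.

The derived subgroup of $G/H$ has order $2$, and so it is central. It follows that in $G/H$,
\[ z^4=(xy)^4=x^4y^4[y,x]^6=1, \]
a contradiction.
\end{proof}

\begin{proposition}\label{p:even-tail}
The even genera that have a bipartite quadrangulation with more than $B$ vertices form a set of upper density $O(B^{-1/3})$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:parity} we have $u=1$ in (\ref{eq:factor}), so $M=M(G) \ge v>B$. For a given $M$ there are at most $\tau(M)$ choices of $k_0$, and if $g \le X$ there are at most $84X/M$ choices of $j$. Now apply Lemma~\ref{l:sparse}.
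\end{proof}

In the next three lemmas, $(G,x,y)$ is a bipartite quadrangulation for which $n$ is squarefree and coprime to $6$. We write $d$ for the odd part of $v$. Since $v \mid 8n$, the number $d$ divides $n$.

\begin{lemma}\label{l:d1}
If $d=1$, then $v \le 8$. If in addition $n \equiv 1 \pmod 3$, then $v \le 4$.
\end{lemma}

\begin{proof}
If $d=1$ then $v \mid 8$. Suppose that $v=8$ and $n \equiv 1 \pmod 3$. Then $k=n+4$ is coprime to $6$. Let $K$ be the kernel of the action on the eight vertices, and let $m$ be the order of $z$ modulo $K$. Then $m \in \{1,5,7\}$, the group $G/K$ has order $8m$, and its subgroup $\langle z\rangle/K$ is core-free.

If $m=1$, then $G/K$ is generated by the image of $x$, which is impossible. If $m=5$, then $\langle z\rangle/K$ is normal by Sylow's theorem, which is also impossible. If $m=7$, then $G/K$ has eight Sylow $7$-subgroups. Only eight of its elements then have order different from $7$, so it has a unique Sylow $2$-subgroup. That subgroup contains both generators, a contradiction.
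\end{proof}

\begin{lemma}\label{l:solvable}
If $d>1$ and $G$ is solvable, then $n=d(dm-2)$ for some positive integer $m$.
\end{lemma}

\begin{proof}
Let $p$ be a prime factor of $d$. Then $p \ge 5$, and $p$ divides $v$ exactly once. So the Sylow $p$-subgroup of $\langle z\rangle$ has index $p$ in a Sylow $p$-subgroup of $G$. Let $\overline G=G/O_{p'}(G)$ and $Q=O_p(\overline G)$. Since $Q$ is nontrivial and has a cyclic subgroup of index at most $p$, the space $V=Q/\Phi(Q)$ has dimension $1$ or $2$ over $\F_p$.

The group $L=\overline G/Q$ acts faithfully on $V$ by Proposition~\ref{p:groups}(b), and $O_p(L)=1$. If $p$ divided $|L|$, then $L$ would contain two distinct Sylow $p$-subgroups of $\GL(2,p)$. These generate $\SL(2,p)$, which is not solvable. So $Q$ is a Sylow subgroup of $\overline G$, and $E=\overline G/\Phi(Q)$ is isomorphic to $V \rtimes L$. The Sylow $p$-subgroup of $\langle z\rangle$ maps onto a maximal subgroup of $Q$, and hence onto a subspace $W$ of codimension $1$ in $V$. Clearly $z$ fixes $W$ pointwise.

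If $y^2$ were trivial in $E$, then the image of $\langle z\rangle$ would have index at most $2$ in $E$, contradicting $W \ne V$. So $y$ has order $4$ in $E$, and thus in $L$. By Lemma~\ref{l:parity} we have $y^2 \in L'$. Therefore $L$ is nonabelian, $\dim V=2$, and neither $x$ nor $y$ acts as a scalar. In particular, $W \ne 0$, and so $p \mid k$.

Now we compute in $L \le \GL(2,p)$. The involution $x$ is not a scalar, so $\det x=-1$. The involution $y^2$ has determinant $1$, so it is $-I$. Then $y$ has characteristic polynomial $\lambda^2+1$, and $\det y=1$. It follows that $\det z=-1$, and since $z$ has the eigenvalue $1$, it has order $2$. Thus $L=\langle x,z\rangle$ is dihedral of order $8$, with $\langle z\rangle$ of index $4$. This shows that $4 \mid v$ and that $k$ is even.

Since $8n=v(k-4)$ with $n$ odd, we obtain $v=4d$ and $n=d(k/2-2)$. Every prime factor of the odd squarefree number $d$ divides $k$, so $d$ divides $k/2$.
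\end{proof}

For a prime $q \ge 5$, let $e_q \in \{\pm 1\}$ be congruent to $q$ modulo $3$, and let $w_q$ be the odd part of $q(q+e_q)$. Note that $w_q$ is coprime to $6$.

\begin{lemma}\label{l:nonsolvable}
If $G$ is not solvable, then $w_q \mid n$ for some prime $q \ge 11$ with $q \equiv \pm3 \pmod 8$.
\end{lemma}

\begin{proof}
Let $H=\ker\psi$. If $4 \mid k$, then (\ref{eq:quad}) shows that $|H:\langle z\rangle|=v/2$ is odd, and $G$ is solvable by Proposition~\ref{p:groups}(a). So $4 \nmid k$. Then $k$ and $k-4$ have the same $2$-part, and so $|G|=vk$ has the same $2$-part as $8n$. Hence a Sylow $2$-subgroup of $H$ has order $4$.

The order of a nonabelian simple group is divisible by $4$, so $G$ has exactly one nonabelian composition factor. It is therefore a chief factor $T=A/C$, with $A$ and $C$ normal in $G$. By Proposition~\ref{p:groups}(c), we have $T \cong \PSL(2,q)$ with $q=r^f \ge 5$ and $q \equiv \pm3 \pmod 8$. In particular, $f$ is odd.

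Let $Z$ be the image of $\langle z\rangle \cap A$ in $T$. The index $|T:Z|$ divides $|A\langle z\rangle:\langle z\rangle|$, which divides $v$. So the odd part of $|T:Z|$ divides $n$. Since $Z$ is cyclic, $r^{f-1}$ divides this index, and since $n$ is squarefree, $f=1$. Since $3 \nmid n$, the order of $Z$ is divisible by $3$, and so it divides $(q-e_q)/2$. Thus $q(q+e_q)$ divides $|T:Z|$, and $w_q \mid n$.

It remains to exclude $q=5$. In that case, conjugation on $T$ maps $G$ onto $A_5$ or $S_5$. As $3 \nmid v$, the image of $z$ has order $3$ or $6$. Order $3$ is impossible, because $\langle x,y \mid x^2,y^4,(xy)^3\rangle \cong S_4$. If the order is $6$, then the image of $z$ is an odd permutation. Since $z \in H$, the group $H$ then maps onto $S_5$, whose order is divisible by $8$. This is a contradiction.
\end{proof}

\subsection{The distribution of $N(g)$ for even $g$}

\begin{proposition}\label{p:numerical}
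The genera $g \equiv 2 \pmod 6$ with $N(g)=8(g+1)$ have lower density greater than $0.12$. So do the genera $g \equiv 0 \pmod 6$ with $N(g)=8(g+3)$.
\end{proposition}

\begin{proof}
Fix one of the classes $n \equiv \pm1 \pmod 6$. Suppose that $n$ is squarefree, that $g \notin \calE$, and that $n$ satisfies neither the conclusion of Lemma~\ref{l:solvable} (for any $d>1$) nor that of Lemma~\ref{l:nonsolvable}. By Proposition~\ref{p:bipartite} there is an extremal bipartite quadrangulation of genus $g$, and it must have $d=1$. Then Lemma~\ref{l:d1}, (\ref{eq:quad}) and (\ref{eq:AM}) show that $N(g)=8(g+1)$ if $n \equiv 1 \pmod 6$, and that $N(g)=8(g+3)$ if $n \equiv -1 \pmod 6$.

We count these $n$ as a proportion of their class. The squarefree numbers make up a proportion
\[ \prod_{p \ge 5}(1-p^{-2})=\frac{9}{\pi^2}>0.911. \]
Each $d$ removes at most one residue class modulo $d^2$, and each $q$ removes one residue class modulo $w_q$. We have $w_q \ge q(q-1)/4$, because $8 \nmid q+e_q$. So only $O(\sqrt X)$ values of $d$ and $q$ affect the numbers up to $X$, and we may add the corresponding proportions. The values of $d$ are squarefree and coprime to $6$, so they remove at most
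\[ \prod_{p \ge 5}(1+p^{-2})-1=\frac{54}{5\pi^2}-1<0.095. \]
For $q=11,13,19,29,37,43,53$, the values of $w_q$ are $55,91,95,203,703,473,689$, and the sum of their reciprocals is less than $0.05$. The remaining $q$ remove at most
\[ \sum_{q \ge 59,\ q \text{ odd}}\frac{4}{q(q-2)}=\frac{2}{57}<0.036. \]
What is left is a proportion greater than $0.73$ of the class, and $0.73/6>0.12$.
\end{proof}

We now have everything that we need for the first main result.

\begin{proof}[Proof of Theorem~\ref{t:even}]
Fix $c$. By Proposition~\ref{p:odd-family} and (\ref{eq:s}), the odd $g$ with $N(g)=8(g+c)$ have density zero.

Let $v=2c+2$ and $B \ge v$. If $g \notin \calE$, then $N(g)=8n+4w$, where $w$ is the largest even number with $g \in A_w$. So by Proposition~\ref{p:even-tail}, the set of even $g$ with $N(g)=8(g+c)$ differs from
\[ (2\Z \cap A_v) \setminus \bigcup_{v<w \le B}A_w \]
in a set of upper density $O(B^{-1/3})$. The displayed set is nearly periodic by Corollary~\ref{c:periodic}. Letting $B$ tend to infinity shows that $\delta_c$ exists.

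The same reasoning, together with (\ref{eq:AM}), shows that the sum of the $\delta_c$ with $2c+2 \le B$ is $1/2-O(B^{-1/3})$. Hence $\sum_c\delta_c=1/2$. By Proposition~\ref{p:even-family}, for each odd prime $p$ a set of even genera of positive density satisfies $N(g) \ge 8(g+2p-1)$. So $\delta_c>0$ for some $c \ge 2p-1$, which finishes part (a).

The lower bounds in part (b) are Proposition~\ref{p:numerical}. If $g$ is even and $N(g)=8(g+1)$, then $3 \nmid g$ by (\ref{eq:AM}), and this leaves a set of density $1/3$. Within that set, Proposition~\ref{p:even-family} with $p=3$ excludes the genera $9j-5$ with $\gcd(j,6)=1$, which have density $1/27$. Thus $\delta_1 \le 8/27<0.3$.
\end{proof}

\section{Surfaces of odd genus}

We turn to Theorem~\ref{t:odd}. In odd genus, dihedral and toroidal primes can occur together, and there are too many pairs $(j,u)$ for the argument of Proposition~\ref{p:even-tail}. We get around this by counting only the extremal quadrangulations, which have to compete with those of Proposition~\ref{p:odd-family}.

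\subsection{The structure of extremal quadrangulations of odd genus}

\begin{lemma}\label{l:extremal}
Let $(G,x,y)$ be an extremal quadrangulation of odd genus, and let $M=M(G)$. In the notation of (\ref{eq:factor}):
\begin{enumerate}
\item $2s(n) \le v \le Mu \le M s(n)$.
\item No prime $p>M$ with $p \equiv 1 \pmod 4$ divides $k-4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality follows from Proposition~\ref{p:odd-family} and (\ref{eq:quad}). The others hold because $v_0 \le M$ and $u \mid t(n)$. For part (b), we apply $t$ to the equation $8n=v_0u(k-4)$ and use part (a):
\[ u\,t(k-4) \le t(n) \le s(n) \le Mu. \]
So $t(k-4) \le M$.
\end{proof}

\begin{proposition}\label{p:odd-tail}
The odd genera that have an extremal quadrangulation with $M(G)>B$ form a set of upper density $O(B^{-1/3})$.
\end{proposition}

\begin{proof}
Fix $M$ and a divisor $k_0$ of $M$. Note that $M \ge 4$, since $4$ divides $|G|$. We count the pairs $(u,j)$ that come from extremal quadrangulations of odd genus at most $X$. They satisfy $uj \le Y$, where $Y=84X/M$, and we may assume that $Y \ge 1$.

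For each prime $p>M$ with $p \equiv 1 \pmod 4$, Lemma~\ref{l:extremal}(b) says that $k_0j \not\equiv 4 \pmod p$. This excludes one residue class of $j$, since $p \nmid k_0$. By Proposition~\ref{p:numbers}(a) and (b), the number of possible $j \le J$ is
\[ \ll J\Bigl(\frac{\log M}{\log 2J}\Bigr)^{1/2} \]
for every $J \ge 1$. (For $J \le M$ this bound is trivial.) We apply it with $J=Y/u$.

Choose the integer $A$ so that $2^A \le Y<2^{A+1}$, and consider the $u \in U$ with $u \le Y$ and $2^a \le u<2^{a+1}$, where $0 \le a \le A$. By Proposition~\ref{p:numbers}(c), the sum of their reciprocals is $\ll (a+1)^{-1/2}$. Each of them satisfies $\log(2Y/u) \gg A-a+1$. Therefore the number of pairs is
\[ \ll Y(\log M)^{1/2}\sum_{a=0}^{A}\frac{1}{\sqrt{(a+1)(A-a+1)}} \ll \frac{X(\log M)^{1/2}}{M}. \]
Summing over $k_0$ and over $M>B$, we obtain the result from Lemma~\ref{l:sparse}.
\end{proof}

\begin{lemma}\label{l:chiral}
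Suppose that the action of $G=\Aut(\calS)$ on $\calS$ gives a quadrangulation with a toroidal prime $p$. Then $\calS$ is chiral.
\end{lemma}

\begin{proof}
Assume that $\rho$ is an anticonformal bijection of $\calS$. It normalizes $G$, and so it permutes the branch points of $\calS/G$, preserving their orders. The orders $2$, $4$ and $k$ are distinct, so each branch point is fixed. After composing $\rho$ with an element of $G$, we may assume that it fixes a point whose stabilizer is $\langle y\rangle$. Since $\rho$ reverses angles at that point, $\rho y\rho^{-1}=y^{-1}$.

The translation subgroup of the affine quotient at $p$ is a characteristic section of $G$ of order $p$. The group $\langle G,\rho\rangle$ acts on it through the abelian group $\F_p^{\times}$, and so $y$ and $y^{-1}$ act in the same way. This is impossible, since the linear part of $y$ has order $4$.
\end{proof}

\subsection{The size of $N(g)$ for odd $g$}

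\begin{proof}[Proof of Theorem~\ref{t:odd}]
The lower bound is Proposition~\ref{p:odd-family}. Given $B \ge 2$, call an odd genus \emph{good} if $g \notin \calE$, if $s(n)>B$, and if every extremal quadrangulation of genus $g$ has $M(G) \le B$. By (\ref{eq:s}) and Propositions~\ref{p:bipartite} and~\ref{p:odd-tail}, the odd genera that are not good have upper density $O(B^{-1/3})$.

Let $g$ be good, and let $\calS$ be any surface of genus $g$ with $N(g)$ automorphisms. Its automorphism group gives an extremal quadrangulation. By Lemma~\ref{l:extremal}(a),
\[ N(g)=8n+4v \le 8n+4B\,s(n), \]
which proves part (a). The same lemma gives $2B<2s(n) \le Bu$. So $u>1$, and $\calS$ is chiral by Lemma~\ref{l:chiral}. Since $B$ is arbitrary, this proves part (c).

For part (b), consider the genera with $n=2m$, where $m$ has no prime factor up to $B$. By Proposition~\ref{p:numbers}(b) they have density $\gg 1/\log B$. If $B$ is large enough, then the good ones among them have positive lower density. For such a genus, an extremal quadrangulation has a toroidal prime, so $4 \mid k$ by Lemma~\ref{l:types}. Then (\ref{eq:quad}) shows that $v$ divides $2n=4m$. As $v_0 \le B$, it follows that $v_0 \mid 4$. Finally, $2u$ is a divisor of $n$ and a sum of two squares, so $v \le 4u \le 2s(n)$. Thus $N(g)=8n+8s(n)$.
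\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:typical}]
The first claim follows from Theorem~\ref{t:even}(a) for even $g$, and from Theorem~\ref{t:odd}(a) and (\ref{eq:s}) for odd $g$. Since $8<N(g)/g<84$ for every $g$, the mean value is $8$.

Now let $g \le X$ be odd. The number $s(n)/t(n)$ divides $n$ and is a square or twice a square, so it exceeds $B$ on a set of upper density $O(B^{-1/2})$. Together with Theorem~\ref{t:odd}, this shows that
\[ \frac{\log(N(g)-8n)}{\log g}-\frac{\log t(n)}{\log X} \]
tends to zero in probability. So it suffices to find the limiting distribution of the second term.

Each even $n$ is uniquely a product $ab$, where $a=t(n) \in U$ and $b$ is even with $t(b)=1$. To count the $n \le X$ with $a \le X^\alpha$, we apply Proposition~\ref{p:numbers}(c) to $b$ and then use partial summation on $a$. The number is asymptotic to
\[ \sum_{a \in U,\ a \le X^\alpha}\frac{c_2X}{a\sqrt{\log(X/a)}} \sim c_1c_2X\int_0^\alpha\frac{d\theta}{\sqrt{\theta(1-\theta)}}. \]
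To count those with $a>X^\alpha$, we sum over $b<X^{1-\alpha}$ instead. The pairs with $a \le X^\alpha$ and $b<X^{1-\alpha}$ number $o(X)$, and we obtain the same expression with the integral taken from $\alpha$ to $1$. The integral from $0$ to $\alpha$ is $2\arcsin\sqrt\alpha$ and the integral from $0$ to $1$ is $\pi$, which gives the stated proportion.
\end{proof}

\section{Concluding remarks}

The two classical bounds on $N(g)$ behave very differently. The Hurwitz bound is attained about as often as $g$ is a cube, whereas the Accola--Maclachlan bound is attained by more than twelve percent of all genera, and it is asymptotically correct for almost all of the rest.

Our results are statistical, and they do not give $N(g)$ for each individual $g$. We have also not found the exact value of $\delta_1$. Sharper bounds would come from extending Lemmas~\ref{l:d1}, \ref{l:solvable} and~\ref{l:nonsolvable} to the cases where $g-1$ is divisible by $3$ or by a square. For odd $g$, it would be interesting to know whether the ratio $(N(g)-8(g-1))/s(g-1)$ has a limiting distribution.

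\end{document}
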